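\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oinf}{\mathcal{O}_\infty}
\newcommand{\otw}{\mathcal{O}_2}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
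\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{The automorphism groups of Kirchberg algebras with locally compact group actions and the exact range of Dadarlat's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first compute, in terms of equivariant $KK$-theory, the equivariant homotopy classes of maps from a compact metrizable $G$-space into the automorphism group of a Kirchberg algebra with an amenable, isometrically shift-absorbing action. The group $G$ is locally compact, and no $KK$-continuity is assumed. We then determine the spaces for which Dadarlat's formula and its equivariant version hold for all such algebras. They are exactly the spaces whose $K$-theory is $T$-nilpotent. Connected finite dimensional spaces have this property, and the infinite torus does not.
\end{abstract}
\tableofcontents

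\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Bundles of C$^*$-algebras with fibre $A$ are glued along maps into $\Aut(A)$, so their classification begins with the homotopy sets $[X,\Aut(A)]$. For Kirchberg algebras these sets were studied by Dadarlat \cite{D3}. If $A$ is stable and $(X,x_0)$ is a path connected compact metrizable space, his formula reads
\begin{equation}\label{eq:dad}
[X,\Aut(A)^0]\cong KK(A,C(X,x_0)\otimes A),
\end{equation}
where $\Aut(A)^0$ is the path component of the identity. There is a companion formula for unital $A$, involving the mapping cone $C_\nu$ of the unital map $\nu:\C\to A$; it underlies Sogabe's reciprocality \cite{So}. Both formulas are proved for $KK$-continuous pairs $(A,X)$, a condition that holds for instance when $X$ is locally contractible. For finite dimensional $X$, the condition can be removed by the fibrewise invertibility criterion of \cite{D4}.

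Gabe and Szab\'o \cite{GS2} classified the amenable, isometrically shift-absorbing actions of any second countable locally compact group $G$ on Kirchberg algebras. We call such an algebra with such an action a \emph{Kirchberg $G$-algebra}. Building on their methods, Kamikawa \cite[Theorems 0.1 and 0.3]{Kam} proved both formulas for the group $\Aut_G(A)$ of equivariant automorphisms when $G$ is compact, $G$ acts trivially on $X$, and $(A,X)$ is $KK^G$-continuous. This is the closest earlier result.

This article has two aims. The first is to compute the homotopy sets without these three assumptions. The second is to decide when the answer takes the form \eqref{eq:dad}.

Let $\End(A)$ be the space of nonzero endomorphisms of $A$, required to be unital if $A$ is unital. The group $G$ acts on $\End(A)$ and $\Aut(A)$ by conjugation, and $[\,\cdot\,,\cdot\,]^G$ denotes equivariant homotopy classes of equivariant maps. We write $\Aut^c(A)$ for the group of cocycle conjugacies from $A$ to itself. Put $\cH=L^2(G)\otimes\ell^2$, with the left regular representation. We call $A$ \emph{$G$-stable} if it is equivariantly isomorphic to $A\otimes\K(\cH)$. Every action on a stable algebra is cocycle conjugate to a $G$-stable one. For compact $G$, every stable Kirchberg $G$-algebra is already $G$-stable.

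\begin{theorem}\label{thm:A}
Let $G$ be a second countable locally compact group, $A$ a Kirchberg $G$-algebra and $X$ a compact metrizable $G$-space. Put $D=C(X)\otimes A$ and let $R$ be the ring $KK^G(A,D)$.
\begin{enumerate}
\item If $A$ is $G$-stable, then $\phi\mapsto KK^G(\phi)$ gives a bijection and a group isomorphism
\[[X,\End(A)]^G\cong R,\qquad [X,\Aut(A)]^G\cong R^\times .\]
In particular $\pi_0(\Aut_G(A))\cong KK^G(A,A)^\times$, and $\pi_n(\Aut_G(A))\cong KK^G(A,S^nA)$ for $n\geq1$.
\item If $A$ is stable and $G$ acts trivially on $X$, then $[X,\Aut^c(A)]\cong R^\times$.
\item If $A$ is unital and $G$ is compact, then Dadarlat's map
\[\chi:[X,\End(A)]^G\to KK^G(C_\nu,SD)\]
is a bijection. It identifies $[X,\Aut(A)]^G$ with $\{z\mid 1+i^*z\in R^\times\}$, where $i:SA\to C_\nu$ is the inclusion and $KK^G(SA,SD)=R$.
\item If $A$ is unital and $G$ acts trivially on $X$, there is an exact sequence
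\[KK^G(A,SD)\to K_1(D)\to[X,\Aut^c(A)]\to R^\times .\]
The first map is evaluation at $[1_A]\in K_0(A)$. The image of the last map consists of the units that send $[1_A]$ to $[1_D]\in K_0(D)$.
\end{enumerate}
\end{theorem}

The $G$-stability in (1) cannot be weakened to stability (Remark \ref{rem:bernoulli}). For unital $A$ and noncompact $G$ we obtain only the exact sequence (4), not a closed formula.

Now let $G$ act trivially on a pointed space $(X,x_0)$, and write $[\,\cdot\,,\cdot\,]_*$ for pointed homotopy classes. For path connected $X$ we have $[X,\Aut_G(A)]_*=[X,\Aut_G(A)^0]$. By Theorem \ref{thm:A}, the maps of Dadarlat and Kamikawa
\begin{align*}
\overline\chi_X&:[X,\Aut_G(A)]_*\to KK^G(A,C(X,x_0)\otimes A)&&(A\text{ $G$-stable}),\\
\chi_X&:[X,\Aut_G(A)]_*\to KK^G(C_\nu,SC(X,x_0)\otimes A)&&(A\text{ unital, $G$ compact})
\end{align*}
are always injective. Their surjectivity is governed by the following condition, which we name after Bass \cite{Ba}.

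\begin{definition}\label{def:T}
A pointed compact metrizable space $X$ is \emph{$T$-nilpotent} if, for every sequence of pointed maps $f_n:X\to P_n$ into finite complexes, there is $k$ such that
\[f_1\wedge\dots\wedge f_k:X\to P_1\wedge\dots\wedge P_k\]
induces zero in $KK(C(P_1,*)\otimes\dots\otimes C(P_k,*),C(X))$.
\end{definition}

By \cite{DL}, this means that the map vanishes on reduced $K$-theory with coefficients in $\mathbb Z$ and in every $\mathbb Z/m$.

\begin{theorem}\label{thm:B}
Fix a second countable locally compact group $G$. For a pointed compact metrizable space $X$ with trivial action, the following are equivalent.
\begin{enumerate}
\item $X$ is $T$-nilpotent.
\item $\overline\chi_X$ is bijective for every $G$-stable Kirchberg $G$-algebra.
\end{enumerate}
If $G$ is compact, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{2}
\item $\chi_X$ is bijective for every unital Kirchberg $G$-algebra.
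\end{enumerate}
\end{theorem}

Connected spaces that are finite dimensional, countable dimensional or locally contractible are $T$-nilpotent. The infinite torus $\T^\infty$ is not. So the continuity assumption in \cite{D3,Kam} cannot simply be deleted, for any group. For the trivial group, Theorem \ref{thm:B} gives the exact range of \eqref{eq:dad}.

Section 1 collects the results that we quote and proves a Gabe--Szab\'o type theorem for non-simple targets. Section 2 proves Theorem \ref{thm:A}, and Section 3 proves Theorem \ref{thm:B}.

\section{Preliminaries}

\subsection{Cocycle morphisms}

Throughout, $G$ is second countable and locally compact. A \emph{$G$-algebra} is a separable C$^*$-algebra with a continuous action. The actions on $A$ and $D$ are denoted by $\alpha$ and $\delta$. The algebras $\K=\K(\ell^2)$, $\otw$ and $\oinf$ carry the trivial action.

We follow \cite{Sz,GS2}. A \emph{cocycle representation} $\Phi=(\phi,u)$ consists of a $*$-homomorphism $\phi:A\to\cM(D)$ and a strictly continuous $\delta$-cocycle $u$ in $\cU(\cM(D))$ with $\Ad u_g\circ\delta_g\circ\phi=\phi\circ\alpha_g$. It is a \emph{cocycle morphism} if $\phi(A)\subset D$. It is \emph{proper} if, in addition, $u$ takes values in $\cU(1+D)$; then $u$ is norm continuous. It is \emph{full} if $\phi(a)$ generates $D$ as an ideal for each $a\neq0$. Composition and conjugation are given by
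\[(\psi,v)\circ(\phi,u)=(\psi\circ\phi,\psi(u)v),\qquad \Ad w\circ(\phi,u)=(\Ad w\circ\phi,\,wu_\bullet\delta_\bullet(w)^*).\]
The group $\Aut^c(A)$ has the topology of point-norm convergence of $\phi$ and of strict convergence of $u$, uniformly on compact sets.

We write $\Phi_t\to\Psi$ if the homomorphisms converge in point-norm and the cocycles converge in norm, uniformly on compact sets. We write $\Phi\sim\Psi$ if $\Ad w_t\circ\Phi\to\Psi$ for a norm continuous path $w:[0,\infty)\to\cU(1+D)$ with $w_0=1$. This equivalence relation is preserved by composition with proper cocycle morphisms.

We call $D$ \emph{strongly stable} if $D\cong D\otimes\K$ equivariantly. Then there are invariant isometries $r_n\in\cM(D)$ with $\sum r_nr_n^*=1$ strictly. They define Cuntz sums $\Phi\oplus\Psi$, the infinite repeat $\Phi^\infty=\sum r_n\Phi r_n^*$, and identifications $M_N(D)\cong D$. With the paths of isometries $S_1^{(t)},S_2^{(t)}\in\cM(\K)$ of \cite[Proposition 1.9]{GS1}, the formula
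\begin{equation}\label{eq:contr}
c_t(w)=S_1^{(t)}wS_1^{(t)*}+S_2^{(t)}S_2^{(t)*},\qquad c_0(w)=w,\quad c_1(w)=1,
\end{equation}
contracts $\cU(\cM(D))$ in the strict topology and preserves invariant unitaries.

\subsection{Equivariant $KK$-theory}

A cocycle morphism $\Phi$ has a class $[\Phi]\in KK^G(A,D)$. This class is invariant under homotopy and unitary conjugation, and composition corresponds to the Kasparov product \cite[Section 1]{GS2}.

Let $D$ be strongly stable. A \emph{Cuntz pair} is a pair of cocycle representations that agree modulo $D$. The homotopy classes $[\Phi,\Psi]_h$ of Cuntz pairs form an abelian group $\cE(A,D)$. By \cite{Th} and \cite[Section 1]{GS1},
\[\cE(A,D)=KK^G(A,D)\oplus\cE(0,D),\]
where the second projection forgets the homomorphisms. For proper $\Phi$ put $[\Phi]_h=[\Phi,(0,1)]_h$. The first component of $[\Phi]_h$ is $[\Phi]$, and $\Phi$ is \emph{anchored} if the second component is zero.

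Let $X$ be a compact metrizable $G$-space and let $D=C(X)\otimes A$ have the diagonal action. A cocycle morphism $\Phi:A\to D$ has a $C(X)$-linear extension $\tilde\Phi:D\to D$, and we abbreviate $\tilde\Psi\circ\Phi$ to $\Psi\Phi$. Extending $KK^G$-classes in the same way makes $R=KK^G(A,D)$ a ring with $[\Psi][\Phi]=[\Psi\Phi]$. Its unit is the class of $j:a\mapsto1\otimes a$.

Equivariant maps $X\to\End(A)$ are the same as equivariant homomorphisms $A\to D$ whose fibres lie in $\End(A)$. For simple $A$, a homomorphism $A\to D$ is full exactly when all its fibres are nonzero.

\subsection{Isometrically shift-absorbing actions}

An action on $D$ is \emph{isometrically shift-absorbing} if there is an equivariant linear map $\mathfrak s$ from $L^2(G)$ to the central sequence algebra of $D$ with $\mathfrak s(\xi)^*\mathfrak s(\eta)=\langle\xi,\eta\rangle1$. Amenability of actions is meant as in \cite{GS2}; it is automatic for amenable $G$. Both properties pass to tensor products with nuclear $G$-algebras.

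We call $D$ \emph{admissible} if its action is amenable, isometrically shift-absorbing, strongly stable, and cocycle conjugate to $\delta\otimes\id_{\oinf}$. If $B$ is a strongly stable Kirchberg $G$-algebra, then $C(X)\otimes B$ is admissible. Indeed, $B$ absorbs $\oinf$ by \cite[Proposition 3.9]{GS2}, or by Kirchberg's theorem when $G$ is trivial.

We use the following results.

\begin{theorem}[{\cite[Corollary 3.17]{GS2}, \cite[Corollary 3.17, Theorem 5.4]{GS1}}]\label{thm:su}
Let $A$ be nuclear, $D$ admissible, and $\Theta:A\to D$ a full cocycle morphism. Then $\Theta^\infty$ is absorbing. Consequently:
\begin{enumerate}
\item every element of $\cE(A,D)$ has the form $[\Psi,\Theta^\infty]_h$;
\item if $[\Phi,\Psi]_h=0$, then $\Phi\oplus\Theta^\infty\sim\Psi\oplus\Theta^\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 5.6 and 4.5]{Sz}}]\label{thm:sz}
Let $D$ be a $G$-algebra.
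\begin{enumerate}
\item If $\delta$ is cocycle conjugate to $\delta\otimes\id_{\oinf}$, then the first factor embedding $\iota:D\to D\otimes\oinf$ satisfies $\iota\sim\kappa$ for a proper cocycle conjugacy $\kappa$.
\item Let $\Phi,\Psi:D\to D$ be proper cocycle morphisms. Suppose that $\Phi\circ\Psi$ and $\Psi\circ\Phi$ are asymptotically unitarily equivalent to $\id_D$ through paths in $\cU(1+D)$. Then $\Phi\sim\Theta$ for a proper cocycle conjugacy $\Theta$.
\end{enumerate}
\end{theorem}

In both conclusions, the path is made to start at $1$ by conjugating the limit with $w_0^*$.

\begin{theorem}[{\cite[Theorem D, Corollary 6.4]{GS2}}]\label{thm:range}
Every nuclear $G$-algebra with an amenable action is $KK^G$-equivalent to a stable Kirchberg $G$-algebra. If $G$ is compact, then $KK^G$-equivalent stable Kirchberg $G$-algebras are equivariantly isomorphic.
\end{theorem}

The second assertion shows that stable Kirchberg $G$-algebras are $G$-stable for compact $G$.

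\begin{lemma}[{\cite[Lemma 7.1]{Ga}}]\label{lem:gabe}
There is a norm continuous path $z:[0,\infty)\to\cU(1+\otw\otimes\K)$ with $z_0=1$ such that $z_t^*(1\otimes e_{11})z_t\to1$ strictly, and $z_tx$ converges in norm for every $x\in\otw\otimes\K$.
\end{lemma}

\subsection{A Gabe--Szab\'o type theorem}

The next theorem is proved in \cite{GS2} for Kirchberg targets. It is proved in \cite{Kam} for the target $C(X)\otimes B$ when $G$ is compact and acts trivially on $X$. Our proof follows the method of \cite{Ga,GS2}.

\begin{theorem}[cf. {\cite[Theorems 5.5 and 5.7]{GS2}}]\label{thm:gs}
Let $A$ be a nuclear $G$-algebra, possibly zero, and let $D$ be admissible. Suppose that some full proper cocycle morphism $A\to D$ exists. Then $\Phi\mapsto[\Phi]_h$ is a bijection from the $\sim$-classes of full proper cocycle morphisms onto $\cE(A,D)$.
\end{theorem}

\begin{proof}
Equivalent morphisms are homotopic, so the map is well defined.

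\emph{Reduction.} Let $D'=D\otimes\oinf$, and take $\iota\sim\kappa$ as in Theorem \ref{thm:sz}(1). Since $\kappa^{-1}\circ\iota\sim\id$ and $\iota\circ\kappa^{-1}\sim\id$, composition with $\iota$ is a bijection on $\sim$-classes of full morphisms. The relation $\iota\sim\kappa$ is a homotopy of nondegenerate cocycle morphisms. So $\iota$ and $\kappa$ induce the same map $\cE(A,D)\to\cE(A,D')$, which is therefore bijective. Hence it suffices to treat $D'$. Moreover, every full morphism into $D'$ is equivalent to one that commutes with $1\otimes\oinf$.

\emph{Cuntz sums.} Strong stability gives a unital embedding of $M=\cM(\K\otimes\oinf)$ into $\cM(D')^G$. We claim that $\Ad w\circ\Lambda\sim\Lambda$ for every $w\in\cU(M)$ and every proper $\Lambda$. Since $\cU(M)$ is norm connected \cite{CH}, we may assume $w=e^{ih}$. Take a continuous approximate unit $(e_t)$ of $D'$ with $e_0=0$ that is asymptotically invariant, uniformly on compact sets \cite[Lemma 1.4]{Kas}. The unitaries $w_t=\exp(ie_the_t)\in1+D'$ are asymptotically invariant and tend to $w$ strictly. Hence $\Ad w_t\circ\Lambda\to\Ad w\circ\Lambda$, as claimed. It follows that, up to $\sim$, Cuntz sums formed with isometries in $M$ do not depend on the isometries, and are associative and commutative.

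\emph{Null morphisms.} Call a full proper $\Theta:A\to D'$ \emph{null} if it commutes with a unital copy of $\otw$ in $\cM(D')^G$. Then $\Theta=\Theta\oplus\Theta$ for suitable isometries, so $[\Theta]_h=0$.

Let $\Phi=(\phi,u)$ be full, proper and commuting with $\oinf=C^*(s_1,s_2,\dots)$. The projection $p=1-s_1s_1^*$ has class zero in $K_0(\oinf)$, so $p\oinf p$ contains $\otw$ unitally. Since $p$ is full, Kasparov's stabilization theorem gives an isometry $s\in M$ with $ss^*=p$. Put $\Theta_\Phi=(s^*\phi s,s^*us)$. It commutes with $s^*\otw s$, and it is full because $s_2^*s(s^*\phi(a)s)s^*s_2=\phi(a)$. So $\Theta_\Phi$ is null. With respect to the isometries $s_1,s$ we have $\Phi=\Phi\oplus\Theta_\Phi$, and thus
\begin{equation}\label{eq:abs}
\Phi\sim\Phi\oplus\Theta_\Phi .
\end{equation}
In particular, null morphisms exist.

Let $\Theta$ be null. The map $x\otimes e_{kl}\mapsto r_kxr_l^*$ embeds $\otw\otimes\K$ nondegenerately into $\cM(D')^G$, with range commuting with $\Theta^\infty$. So Lemma \ref{lem:gabe} gives invariant unitaries $z_t$ commuting with $\Theta^\infty$ such that, for each $b\in D'$, the path $z_tb$ converges in norm to an element of $r_1r_1^*D'$. Therefore
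\begin{equation}\label{eq:z}
\lim_{t\to\infty}z_tbz_t^*\ \text{ exists in norm and lies in }r_1D'r_1^*\qquad(b\in D').
\end{equation}

\emph{Existence.} Write a given class as $[\Psi,\Theta^\infty]_h$, by Theorem \ref{thm:su}(1). By \eqref{eq:z}, $\Ad z_t\circ\Psi$ converges to a cocycle representation $\Psi'$ that differs from $\Theta^\infty$ by elements of $r_1D'r_1^*$. This path is a homotopy of Cuntz pairs. We have $\Psi'=r_1\Phi r_1^*+\sum_{n\geq2}r_n\Theta r_n^*$, where $\Phi=r_1^*\Psi'r_1$ is a proper cocycle morphism. So the given class is $[\Phi]_h-[\Theta]_h=[\Phi\oplus\Theta]_h$, and $\Phi\oplus\Theta$ is full.

\emph{Uniqueness.} Let $\Phi,\Psi$ be full and commute with $\oinf$, and suppose $[\Phi]_h=[\Psi]_h$. Let $\Theta$ be any null morphism. By Theorem \ref{thm:su}(2), a path $w_t\in\cU(1+M_2(D'))$ implements $\diag(\Phi,\Theta^\infty)\sim\diag(\Psi,\Theta^\infty)$. The unitaries $Z_\tau=\diag(1,z_\tau)$ are invariant and commute with both sides. Hence $\hat w_t=\lim_\tau Z_\tau w_tZ_\tau^*$ implements the same equivalence. By \eqref{eq:z}, $\hat w_t-1$ lies in the corner of $\diag(1,r_1r_1^*)$. Compressing by $\diag(1,r_1)$ gives $\Phi\oplus\Theta\sim\Psi\oplus\Theta$.

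Taking $\Theta=\Theta_\Phi$ and $\Theta=\Theta_\Psi$ and using \eqref{eq:abs}, we get $\Phi\sim\Psi\oplus\Theta_\Phi$ and $\Psi\sim\Phi\oplus\Theta_\Psi$. Finally,
\[\Phi\sim\Psi\oplus\Theta_\Phi\sim\Psi\oplus\Theta_\Psi\oplus\Theta_\Phi\sim(\Psi\oplus\Theta_\Phi)\oplus\Theta_\Psi\sim\Phi\oplus\Theta_\Psi\sim\Psi.\qedhere\]
\end{proof}

The case $A=0$ shows that $(\phi,u)$ is anchored if and only if $(0,u)\sim(0,1)$. Since $(\psi,v)\circ(0,1)=(0,v)$, it follows that composites of anchored morphisms with admissible targets are anchored.

For compact groups the cocycles can be removed.

\begin{lemma}\label{lem:avg}
Let $G$ be compact and suppose $\Ad w_t\circ(\phi,1)\to(\psi,v)$ for a continuous path $w_t\in\cU(1+D)$. Then the path can be chosen with $w_t\delta_g(w_t)^*=v_g$ for all $t$ and $g$. In that case $w_0^*w_t$ is a path of invariant unitaries, and it conjugates $\phi$ asymptotically to the equivariant map $\Ad w_0^*\circ\psi$.
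\end{lemma}

\begin{proof}
Put $x_t=\int_Gv_g\delta_g(w_t)\,dg$. Then $\|x_t-w_t\|\to0$ and $v_g\delta_g(x_t)=x_t$, so $|x_t|$ is invariant. Replace $w_t$ by $x_t|x_t|^{-1}$ and discard an initial segment.
\end{proof}

\begin{corollary}\label{cor:cpt}
In Theorem \ref{thm:gs}, let $G$ be compact, and let $\cF(A,D)$ be the space of full equivariant homomorphisms. If $\phi,\psi\in\cF(A,D)$ have the same class, then $\Ad w_t\circ\phi\to\psi$ for a path of invariant unitaries in $1+D$. Moreover, for every base point,
\[\pi_0\cF(A,D)\cong KK^G(A,D),\qquad\pi_1\cF(A,D)\cong KK^G(A,SD).\]
\end{corollary}

\begin{proof}
Equivariant maps are anchored, so the first assertion follows from Theorem \ref{thm:gs} and Lemma \ref{lem:avg}. Together with \eqref{eq:contr} it gives injectivity on $\pi_0$. Every class is represented by a full anchored $(\phi,u)$. Applying Lemma \ref{lem:avg} to $(0,1)\sim(0,u)$ shows that $u$ is a coboundary, which gives surjectivity.

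Now apply the result on $\pi_0$ to $C(\T)\otimes D$. It says that free loops are classified by $KK^G(A,D)\oplus KK^G(A,SD)$. The second component is additive on based loops. Every value is attained, because a free loop can be moved to any base point in its path component. A based loop with value zero is freely homotopic to a constant loop, and hence is trivial in $\pi_1$.
\end{proof}

\section{Homotopy groups}

In this section $A$ is a Kirchberg $G$-algebra, $X$ is a compact metrizable $G$-space, $D=C(X)\otimes A$ and $R=KK^G(A,D)$.

\subsection{Stable case}

Cocycles cannot be averaged away when $G$ is not compact. We remove them instead by tensoring with $\K(\cH)$, a standard device (cf. \cite{MP}).

\begin{lemma}\label{lem:T}
Let $A$ be $G$-stable. There is a continuous map $T$ from cocycle morphisms $A\to D$ to equivariant homomorphisms $A\to D$ with the following properties.
\begin{enumerate}
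\item $[T\Phi]=[\Phi]$ and $Tj=j$. If the fibres of $\Phi$ are nonzero (resp. automorphisms), so are those of $T\Phi$.
\item If $\phi:X\to\End(A)$ is equivariant, then $T\phi$ and $\phi$ agree in $[X,\End(A)]^G$.
\item If $\phi:X\to\Aut(A)$ is equivariant, then $T\phi$ and $\phi$ agree in $[X,\Aut(A)]^G$.
\end{enumerate}
Moreover, the inclusion $\Aut_G(A)\to\Aut^c(A)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Write $A=A_0\otimes\K(\cH)$. By Fell absorption there is an equivariant unitary $V:\cH\to\cH\otimes\cH$. It gives an invariant unitary $v:D\to D\otimes\cH$ of Hilbert $D$-modules, and an equivariant isomorphism $\vartheta=\Ad v:D\to D\otimes\K(\cH)$ whose class is that of the Morita equivalence. We use the same letters for $A$.

For $\Phi=(\phi,u)$ define a unitary $W_u$ on $D\otimes\cH=L^2(G,D)\otimes\ell^2$ by $(W_u\xi)(h)=u_h\xi(h)$. It is strictly continuous in $u$. The cocycle identity gives $\delta_g(W_u)=(u_g^*\otimes1)W_u$. Hence
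\[T\Phi=\vartheta^{-1}\circ\Ad W_u^*\circ(\phi\otimes\id)\circ\vartheta\]
is equivariant, and (1) follows.

(2) Put $\cH^+=\C\oplus\cH$. An equivariant isometry $S:\cH\to\cH\otimes\cH^+$ induces embeddings $\vartheta_S=\id\otimes\Ad S$ of $A$ and $D$ into their tensor products with $\K(\cH^+)$. Any two such isometries are joined by a strongly continuous path: move them to have orthogonal ranges using the factor $\ell^2$, and then rotate. Let $S_0\xi=\xi\otimes1$, let $S_1=V$, and let $S_2$ be an equivariant unitary. Then
\[\vartheta_{S_2}\circ\phi\simeq\vartheta_{S_0}\circ\phi=(\phi\otimes\id)\circ\vartheta_{S_0}\simeq(\phi\otimes\id)\circ\vartheta_{S_1}=\vartheta_{S_1}\circ T\phi\simeq\vartheta_{S_2}\circ T\phi .\]
Cancelling the isomorphism $\vartheta_{S_2}$ proves (2).

(3) Suppose that $\tilde\phi$ is an automorphism of $D$, and put $\tilde\phi(v)=(\tilde\phi\otimes1)v\tilde\phi^{-1}$. Then $\delta_g(\tilde\phi(v))=(u_g^*\otimes1)\tilde\phi(v)u_g$. So the unitary
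\[w(\Phi)=v^*W_u^*\tilde\phi(v)\in\cM(D)\]
satisfies $\delta_g(w(\Phi))=w(\Phi)u_g$ and $T\Phi=\Ad w(\Phi)\circ\Phi$. It is strictly continuous in $\Phi$, and it is invariant when $u=1$. Thus $\Ad c_t(w(\Phi))\circ\Phi$ is a homotopy from $T$ to the identity that preserves equivariant automorphisms. This proves (3). Taking $X$ to be a point gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and (2)]
The algebra $D$ is admissible and $j$ is full, so Theorem \ref{thm:gs} applies.

Every class in $R$ is represented by a full proper $\Phi$, and hence by $T\Phi$. If full equivariant maps $\phi,\psi$ have the same class, then $\phi\sim\psi$, since both are anchored. Applying $T$ to the resulting path gives $\phi\simeq T\phi\simeq T\psi\simeq\psi$. Hence $[X,\End(A)]^G\cong R$.

The map $[X,\Aut(A)]^G\to R^\times$ is a group homomorphism. If $\phi$ lies in its kernel, then $\Ad w_t\circ\phi\to j$ with $w_0=1$. This is a path from $\phi$ to $j$ of cocycle morphisms whose fibres are automorphisms. Applying $T$ and Lemma \ref{lem:T}(3) shows that $\phi$ is trivial in $[X,\Aut(A)]^G$.

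Let $\sigma\in R^\times$, and represent $\sigma$ and $\sigma^{-1}$ by full anchored morphisms $\Phi$ and $\Psi$. Then $\Phi\Psi$ and $\Psi\Phi$ are full and anchored, with class $1$. So both are equivalent to $j$, and their $C(X)$-linear extensions are equivalent to $\id_D$. By Theorem \ref{thm:sz}(2), $\tilde\Phi\sim\Theta$ for a proper cocycle conjugacy $\Theta$. As a limit of $C(X)$-linear maps, $\Theta$ is $C(X)$-linear. Then $T(\Theta\circ j)$ is an equivariant map $X\to\Aut(A)$ with class $\sigma$.

For a topological group $\Gamma$ we have $[X,\Gamma]_*=\ker([X,\Gamma]\to\pi_0\Gamma)$. So, for the trivial action on $X$ and $I=KK^G(A,C(X,x_0)\otimes A)$, the map $\overline\chi_X(\phi)=[\phi]-1$ gives a bijection
\begin{equation}\label{eq:pointed}
[X,\Aut_G(A)]_*\cong\{\sigma\in I\mid1+\sigma\in R^\times\}.
\end{equation}
For $X=S^n$ with $n\geq1$, the reduced diagonal is null-homotopic, so $I^2=0$. This gives the homotopy groups and completes (1).

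If $A$ is merely stable, then $A\otimes\cH\cong A$ as Hilbert modules without the action. Hence $A$ is cocycle conjugate to $A\otimes\K(\cH)$. A cocycle conjugacy identifies the groups $\Aut^c$ and the rings $R$. So (2) follows from (1) and the last assertion of Lemma \ref{lem:T}.
\end{proof}

\begin{remark}\label{rem:bernoulli}
Let $G$ be a countably infinite amenable group. Let $A=(\bigotimes_G\oinf)\otimes\K$, with the Bernoulli action on the first factor. This action is pointwise outer, so $A$ is a stable Kirchberg $G$-algebra \cite{GS2}. A fixed element of $\bigotimes_G\oinf$ is central by asymptotic abelianness, so $A^G=1\otimes\K$. Every equivariant automorphism therefore fixes the generator $[1\otimes e_{11}]$ of $K_0(A)=\mathbb Z$. Thus $-1\in KK^G(A,A)^\times$ is not realized in $\Aut_G(A)$.
\end{remark}

\begin{example}
Let $G$ be compact. Theorem \ref{thm:range}, applied to $\C$, gives a Kirchberg $G$-algebra $KK^G$-equivalent to $\C$ with underlying algebra $\oinf\otimes\K$. For this action,
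\[[X,\Aut(\oinf\otimes\K)]^G\cong K_G^0(X)^\times\]
for every compact metrizable $G$-space $X$.
\end{example}

\subsection{Unital case}

Let $A$ be unital and put $p=1\otimes e_{11}\in D\otimes\K$. Recall the sequence $SA\xrightarrow{i}C_\nu\xrightarrow{\pi}\C$, where
\[C_\nu=\{f\in C_0([0,1),A)\mid f(0)\in\C1\},\qquad\pi(f)=f(0).\]
A unital equivariant map $\phi:A\to D$ induces $C\phi:C_\nu\to C([0,1],D)\subset\cM(SD)$. As in \cite{D3,Kam}, we set $\chi(\phi)=[C\phi,Cj]\in KK^G(C_\nu,SD)$. Then
\[i^*\chi(\phi)=[\phi]-1,\qquad\chi(\psi\phi)=\chi(\psi)+(S\tilde\psi)_*\chi(\phi).\]
The next proof adapts the comparison of exact sequences in \cite{D3,Kam}.

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
Write $\cF(A)$ and $\cF(\C)$ for the spaces of Corollary \ref{cor:cpt} with target $D\otimes\K$. Close invariant projections are conjugate by a canonical invariant unitary. Hence $\phi\mapsto\phi(1)$ is a fibration $\cF(A)\to\cF(\C)$. Its fibre over $p$ is the space of equivariant maps $X\to\End(A)$. So $[X,\End(A)]^G$ is the set of path components of the homotopy fibre. The latter consists of pairs $(\phi,q)$, where $(q_t)_{t\in[-1,0]}$ is a path in $\cF(\C)$ from $p$ to $\phi(1)$.

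Such a pair defines a homomorphism $C_\nu\to C([-1,1],D\otimes\K)$, sending $f$ to the function equal to $f(0)q_t$ for $t\leq0$ and to $\phi(f(t))$ for $t\geq0$. Let $\chi(\phi,q)$ be the class of the Cuntz pair that it forms with the homomorphism defined by $(j,p)$. This extends $\chi$, and it is homotopy invariant. For a loop $\ell$ at $p$, with class $[\ell]\in KK^G(\C,SD)$, we have
\[i^*\chi(\phi,q)=[\phi]-1,\qquad\chi(\phi,\ell*q)=\chi(\phi,q)+\pi^*[\ell].\]
We combine Corollary \ref{cor:cpt} with the exact sequence
\[KK^G(A,SD)\xrightarrow{\nu^*}KK^G(\C,SD)\xrightarrow{\pi^*}KK^G(C_\nu,SD)\xrightarrow{i^*}R\xrightarrow{\nu^*}KK^G(\C,D).\]

Given $z$, choose $\phi\in\cF(A)$ with $[\phi]=1+i^*z$. Then $[\phi(1)]=[p]$, so there is a path $q$ from $p$ to $\phi(1)$. The difference $z-\chi(\phi,q)$ equals $\pi^*[\ell]$ for some loop $\ell$. Hence $z=\chi(\phi,\ell*q)$, and $\chi$ is surjective.

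Suppose $\chi(\phi,q)=\chi(\phi',q')$. Then $\phi$ and $\phi'$ are homotopic, so we may assume $\phi'=\phi$ and $q'=\ell*q$. As $\pi^*[\ell]=0$, we have $[\ell]=\nu^*x$ for some $x$. Choose a loop $(\phi_s)$ at $\phi$ with class $x$. It connects $(\phi,q)$ to $(\phi,q*\phi_\bullet(1))$. The loops $q*\phi_\bullet(1)*q^{-1}$ and $\ell$ have the same class, so $q*\phi_\bullet(1)$ is homotopic to $q'$ with fixed ends. Thus $\chi$ is injective.

We turn to automorphisms. Let $\phi:A\to D$ be unital and equivariant, with $[\phi]\in R^\times$. The inverse class also preserves the class of the unit, so it is represented by a unital equivariant map $\psi$. By Corollary \ref{cor:cpt}, $\psi\phi$ and $\phi\psi$ are asymptotically unitarily equivalent to $j$ in $D\otimes\K$. The unitaries asymptotically commute with $p$, so compression and polar decomposition give the same equivalences in $D$. Theorem \ref{thm:sz}(2) and Lemma \ref{lem:avg} now give invariant unitaries $w_t\in D$, with $w_0=1$, such that $\Ad w_t\circ\tilde\phi$ converges to a $C(X)$-linear equivariant automorphism. So $\phi$ is homotopic to a map into $\Aut(A)$.

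Finally, let $H$ be an equivariant homotopy in $\End(A)$ between two maps $H_0,H_1:X\to\Aut(A)$. Its class over $X\times[0,1]$ is invertible. So the last paragraph deforms $H$, by unitary conjugation, to a homotopy $H'$ in $\Aut(A)$. At the two ends this deformation stays in $\Aut(A)$. Hence $H_0\simeq H_0'\simeq H_1'\simeq H_1$ in $\Aut(A)$.
\end{proof}

As in \eqref{eq:pointed}, for the trivial action on $X$ the map $\chi_X$ is a bijection
\begin{equation}\label{eq:pointed2}
[X,\Aut_G(A)]_*\cong\{z\in KK^G(C_\nu,SC(X,x_0)\otimes A)\mid1+i^*z\in R^\times\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}(4)]
Let $\Gamma=\Map(X,\Aut^c(A\otimes\K))$. Part (2), for $X$ and $X\times\T$, gives $\pi_0\Gamma=R^\times$ and $\pi_1\Gamma=KK^G(A,SD)$. The group $\Gamma$ acts on the space of all full projections of $D\otimes\K$. By Corollary \ref{cor:cpt} for the trivial group, this space has $\pi_0=K_0(D)$ and $\pi_1=K_1(D)$. Inner automorphisms give local sections of the orbit map at $p$. So the orbit map is a principal bundle over a union of components, with fibre the stabilizer $\Gamma_p$. By the homotopy exact sequence, it suffices to show that $\Gamma_p\simeq\Map(X,\Aut^c(A))$.

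Let $\Phi=(\phi,u)\in\Gamma_p$. Each $u_g$ commutes with $p$, so $\Phi$ restricts to a cocycle automorphism $\Phi_0$ of $D$. The unitary $w=\sum_k\phi(1\otimes e_{k1})(1\otimes e_{1k})$ satisfies $wp=p$ and $\Phi=\Ad w\circ(\Phi_0\otimes\id_\K)$. The map $\Phi\mapsto(\Phi_0,w)$ is a homeomorphism onto the product of $\Map(X,\Aut^c(A))$ with the strictly topologized group $\{w\in\cU(\cM(D\otimes\K))\mid wp=p\}$. This group is contractible by \eqref{eq:contr}, applied to the corner of $1-p$.
\end{proof}

\section{The range of Dadarlat's formula}

From now on $G$ acts trivially on $X$. By \eqref{eq:pointed} and \eqref{eq:pointed2}, the question is whether $1+I\subset R^\times$, where $I=KK^G(A,C(X,x_0)\otimes A)$. This depends only on the $KK^G$-equivalence class of $A$, so we take $A$ to be a strongly stable Kirchberg $G$-algebra. In \cite{D3,Kam}, the continuity assumption is used to make the elements of $I$ nilpotent. We show instead that geometric series converge.

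\subsection{A seminorm on $R$}

The following is a variant of the topology on Kasparov groups studied in \cite{D2}. Fix a dense sequence $(a_n)$ in the unit ball of $A$, and compact sets $K_n\subset G$ such that every compact set lies in one of them. For proper cocycle morphisms $\Phi=(\phi,u)$ and $\Psi=(\psi,v)$ from $A$ to a common target, put
\[d(\Phi,\Psi)=\sup_n2^{-n}\max\Big\{\|\phi(a_n)-\psi(a_n)\|,\ \max_{g\in K_n}\|u_g-v_g\|\Big\}.\]
This is a complete metric. It is invariant under unitary conjugation, and the distance between two Cuntz sums is the larger of the distances between the summands. For morphisms $A\to D$ we have $d(\Lambda\Phi,\Lambda\Psi)\leq d(\Phi,\Psi)$. Also, if $d(\Phi_k,\Psi_k)\to0$, then $d(\Phi_k\Lambda,\Psi_k\Lambda)\to0$, uniformly for $\Lambda$ in a compact set.

For $\sigma\in R$ define
\[|\sigma|=\inf\{d(\Phi,\Psi)\mid\Phi,\Psi:A\to D\text{ proper},\ [\Phi]-[\Psi]=\sigma\}.\]
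By Theorem \ref{thm:gs}, every class is represented by a proper morphism. The properties of $d$ therefore give
\begin{equation}\label{eq:norm}
|\sigma\pm\tau|\leq\max\{|\sigma|,|\tau|\},\qquad|\tau\sigma|\leq|\sigma|,\qquad|\sigma_k|\to0\ \Rightarrow\ |\sigma_k\tau|\to0 .
\end{equation}

\begin{lemma}\label{lem:move}
Let $|\sigma|<\eps$ and let $\Lambda:A\to D$ be full and proper. Then there is a full proper $\Lambda'$ with $d(\Lambda,\Lambda')<\eps$ and $[\Lambda']_h=[\Lambda]_h+(\sigma,0)$. Moreover, every Cauchy sequence in $R$ has a limit.
\end{lemma}

\begin{proof}
Choose $\Phi=(\phi,u)$ and $\Psi=(\psi,v)$ with $[\Phi]-[\Psi]=\sigma$ and $d(\Phi,\Psi)<\eps$. Replacing them by $\Phi\oplus(0,v)$ and $\Psi\oplus(0,u)$, we may assume $[\Phi]_h-[\Psi]_h=(\sigma,0)$. By Theorem \ref{thm:gs} there is a full $\Xi$ with $[\Xi]_h=[\Lambda]_h-[\Psi]_h$, and then $\Psi\oplus\Xi\sim\Lambda$. If $w_t$ implements this equivalence, take $\Lambda'=\Ad w_t\circ(\Phi\oplus\Xi)$ for large $t$.

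Given a Cauchy sequence, pass to a subsequence $(\rho_k)$ with $|\rho_{k+1}-\rho_k|<2^{-k}$. The first part gives representatives $\Lambda_k$ of $\rho_k$ with $d(\Lambda_k,\Lambda_{k+1})<2^{-k}$. They converge to some $\Lambda$, and $|[\Lambda]-\rho_k|\leq d(\Lambda,\Lambda_k)\to0$.
\end{proof}

Limits in $R$ need not be unique. The next lemma controls the ambiguity. It is an analogue of the familiar vanishing of composites of phantom maps; see \cite{BD,Ca} for phantom classes in $E$-theory.

\begin{lemma}\label{lem:phantom}
If $|z|=0$, then $z^2=0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:move} gives full morphisms $\Phi_n$ with $d(\Phi_n,j)<1/n$ and $[\Phi_n]_h=[j]_h+(z,0)$. They are mutually equivalent, so they extend to a continuous path $(\Phi_t)_{t\geq1}$ with $[\Phi_t]=1+z$. Choose increasing integers $m_n\geq n$ such that $d(\Phi_{m_n}\Phi_t,\Phi_t)<1/n$ for all $t\in[n,n+1]$. Let $O_\omega\in M_2(\C)$ be the rotation by the angle $\omega$, and put
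\[\Lambda=\diag(\Phi_s\Phi_t,\,j),\qquad\Lambda'=\Ad O_\omega\circ\diag(\Phi_t,\Phi_s).\]
Starting at $(s,t,\omega)=(m_1,1,0)$, perform the following four moves for $n=1,2,\dots$ in turn:
\begin{enumerate}
\item move $t$ from $n$ to $n+1$;
\item move $\omega$ from $0$ to $\pi/2$;
\item move $s$ from $m_n$ to $m_{n+1}$;
\item move $\omega$ back to $0$.
\end{enumerate}
During the first move, $d(\Lambda,\Lambda')<1/n$ by the choice of $m_n$. During the third, $\Lambda'=\diag(\Phi_s,\Phi_{n+1})$, and $d(\Phi_s\Phi_{n+1},\Phi_s)\leq d(\Phi_{n+1},j)<1/n$. During the second and fourth, $s$ and $t$ are integers, so $\Lambda$ and $\Lambda'$ are within $2/n$ of the rotation invariant morphism $\diag(j,j)$.

Thus $d(\Lambda,\Lambda')\to0$ along the path. So $(\Lambda,\Lambda')$ is a Cuntz pair for the contractible $G$-algebra $C_0([0,\infty),M_2(D))$, and its class is zero. Evaluating at the starting point gives $(1+z)^2+1=2(1+z)$, that is, $z^2=0$.
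\end{proof}

\begin{proposition}\label{prop:geom}
If $|\sigma^k|\to0$, then $1-\sigma\in R^\times$.
\end{proposition}

\begin{proof}
By \eqref{eq:norm}, the sums $1+\sigma+\dots+\sigma^{k-1}$ form a Cauchy sequence. Let $\rho$ be a limit. By \eqref{eq:norm} again, $\rho(1-\sigma)=1+z$ and $(1-\sigma)\rho=1+z'$ with $|z|=|z'|=0$. These two elements are invertible by Lemma \ref{lem:phantom}.
\end{proof}

\subsection{Sufficiency of $T$-nilpotence}

We need the stable uniqueness theorem for commutative domains.

\begin{theorem}[{\cite[Theorem A]{D1}}]\label{thm:dad}
Let $P$ be a finite complex, $B$ a unital C$^*$-algebra, and $\mu,\mu':C(P)\to B$ unital $*$-homomorphisms with the same $KK$-class. For every finite set $F\subset C(P)$ and $\eta>0$ there are $p_1,\dots,p_m\in P$ and a unitary $U\in M_{m+1}(B)$ such that, for all $h\in F$,
\[\|U\diag(\mu(h),h(p_1),\dots,h(p_m))U^*-\diag(\mu'(h),h(p_1),\dots,h(p_m))\|<\eta .\]
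\end{theorem}

\begin{proposition}\label{prop:nil}
If $X$ is $T$-nilpotent, then $|\sigma^k|\to0$ for every $\sigma\in I$.
\end{proposition}

\begin{proof}
Represent $\sigma$ by a continuous family $(\Phi_x)_{x\in X}$ of proper cocycle endomorphisms of $A$. Then $[\Phi_{x_0}]=0$. For $y\in X^k$ put $\Psi_y=\Phi_{y_k}\circ\dots\circ\Phi_{y_1}$, with $\Psi_y=\id$ when $k=0$. Fix $\eps>0$ and a metric on $X$.

\emph{Choice of the complexes.} By uniform continuity there are $\eta_k>0$ such that
\[d(\Phi_x\circ\Psi_y,\Phi_{x'}\circ\Psi_y)<2^{-k}\eps\qquad(y\in X^{k-1},\ \mathrm{dist}(x,x')<\eta_k).\]
Composition on the left does not increase $d$. So induction gives, for every $k$,
\begin{equation}\label{eq:osc}
d(\Psi_y,\Psi_{y'})<\eps\quad\text{if }y,y'\in X^k\text{ and }\mathrm{dist}(y_n,y_n')<\eta_n\text{ for all }n\leq k .
\end{equation}
By Freudenthal's theorem, $X$ is an inverse limit of finite polyhedra with surjective bonding maps. Hence there are surjections $f_n:X\to P_n$ onto finite polyhedra whose fibres have diameter less than $\eta_n$. Take $f_n(x_0)$ as base points, and let $k$ be given by Definition \ref{def:T}. Put $P=P_1\times\dots\times P_k$ and $f=f_1\times\dots\times f_k:X^k\to P$.

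By \eqref{eq:osc} and compactness, there are a partition of unity $h_1,\dots,h_L$ on $P$ and points $z_1,\dots,z_L\in X^k$ such that $d(\Psi_y,\Psi_{z_l})<\eps$ whenever $h_l(f(y))\neq0$. Regard $\Psi=(\psi,v)$ as a morphism $A\to C(X^k)\otimes A$. Let $b$ be any of the functions $2^{-n}\psi(a_n)$ or $2^{-n}v_g$ with $g\in K_n$. Then $\|b\|\leq1$ and
\begin{equation}\label{eq:approx}
\Big\|b-\sum_{l=1}^L(h_l\circ f)\otimes b(z_l)\Big\|\leq\eps .
\end{equation}

\emph{An alternating sum.} For $S\subset\{1,\dots,k\}$ and $x\in X$, let $x_S\in X^k$ have coordinate $x$ at the indices in $S$, and $x_0$ at the others. Define $\mu_S:C(X^k)\to C(X)$ by $\mu_S(h)(x)=h(x_S)$. Expanding the product $([\Phi]-[\Phi_{x_0}])^k$ in $R$ gives
\begin{equation}\label{eq:alt}
\sum_S(-1)^{k-|S|}\,[(\mu_S\otimes\id)\circ\Psi]=\sigma^k .
\end{equation}
Similarly, $\sum_S(-1)^{k-|S|}[\mu_S\circ f^*]\in KK(C(P),C(X))$ is the exterior product of the classes $[f_n^*]-[\mathrm{ev}_{f_n(x_0)}1]$, restricted to the diagonal of $X^k$. The $n$-th class factors through $f_n^*:C(P_n,*)\to C(X)$. So the sum factors through the class of $f_1\wedge\dots\wedge f_k$, and it vanishes.

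Let $\mu$ and $\mu'$ be the direct sums of the $\mu_S$ with $k-|S|$ even and odd, respectively. We have shown that $\mu\circ f^*$ and $\mu'\circ f^*$ have the same $KK$-class. Apply Theorem \ref{thm:dad} to them, with $F=\{h_1,\dots,h_L\}$ and $\eta=\eps/L$. Since $f$ is surjective, the resulting points of $P$ lift to $X^k$. Adding the evaluations at these lifts to $\mu$ and $\mu'$, we obtain unital maps $\hat\mu,\hat\mu':C(X^k)\to M_N(C(X))$ and a unitary $U\in M_N(C(X))$ with
\[\|U\hat\mu(h_l\circ f)U^*-\hat\mu'(h_l\circ f)\|<\eps/L\qquad(1\leq l\leq L).\]
The morphisms
\[\Lambda=((\Ad U\circ\hat\mu)\otimes\id)\circ\Psi,\qquad\Lambda'=(\hat\mu'\otimes\id)\circ\Psi\]
from $A$ to $M_N(D)\cong D$ are proper. By \eqref{eq:approx}, $d(\Lambda,\Lambda')\leq3\eps$. The added evaluations contribute equally to both classes, so $[\Lambda]-[\Lambda']=\sigma^k$ by \eqref{eq:alt}. Hence $|\sigma^k|\leq3\eps$. By \eqref{eq:norm}, the same bound holds for all higher powers.
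\end{proof}

\subsection{Necessity of $T$-nilpotence}

The construction below is modelled on the weighted shifts that detect $T$-nilpotence in rings of column-finite matrices \cite{WZ}.

\begin{proposition}\label{prop:counter}
If $X$ is not $T$-nilpotent, then there are a $G$-stable Kirchberg $G$-algebra $A$ and $\sigma\in I$ such that $1-\sigma\notin R^\times$.
\end{proposition}

\begin{proof}
Let $f_n:X\to P_n$ be a sequence violating Definition \ref{def:T}. Let $B_n$ be a commutative Spanier--Whitehead dual of $C(P_n,*)$ in $KK$ \cite{KS}, and let $\xi_n\in K_0(C(X,x_0)\otimes B_n)$ be dual to $f_n^*$. Put
\[E_0=\C,\qquad E_k=B_k\otimes E_{k-1},\qquad E=\bigoplus_{k\geq0}E_k .\]
Since $KK$ turns countable sums in the first variable into products, there is $\tau\in KK(E,C(X,x_0)\otimes E)$ that restricts to $\xi_k\otimes1_{E_{k-1}}$ on $E_{k-1}$ for every $k\geq1$.

The ring $KK(E,C(X)\otimes E)$ acts on
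\[K_0(C(X)\otimes E)=\bigoplus_{k\geq0}K_0(C(X)\otimes E_k),\]
and $\tau$ raises the index $k$ by one. Let $e=[1]\in K_0(C(X)\otimes E_0)$. Then $\tau^ke$ is dual to the class of $f_1\wedge\dots\wedge f_k$, so it is nonzero for every $k$. A solution of $(1-\tau)y=e$ would have $k$-th component $\tau^ke$ for every $k$. This is impossible in a direct sum, so $1-\tau$ is not surjective.

Let $K$ be a maximal compact subgroup of an open almost connected subgroup of $G$. By the structure theory of locally compact groups, $G/K$ is a countable disjoint union of copies of some $\mathbb R^r$. The action on $E\otimes C_0(G/K)$, trivial on $E$, is proper and hence amenable. After forgetting the action, $K_r(C(X)\otimes E\otimes C_0(G/K))$ is a direct sum of copies of $K_0(C(X)\otimes E)$. So $1-\tau\otimes1_{C_0(G/K)}$ is not invertible. By Theorem \ref{thm:range}, followed by tensoring with $\K(\cH)$, the algebra $E\otimes C_0(G/K)$ is $KK^G$-equivalent to a $G$-stable Kirchberg $G$-algebra $A$. Let $\sigma$ correspond to $\tau\otimes1$.
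\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $X$ is $T$-nilpotent, Propositions \ref{prop:nil} and \ref{prop:geom} give $1+I\subset R^\times$. Then (2) and (3) follow from \eqref{eq:pointed} and \eqref{eq:pointed2}.

Otherwise, take $A$ and $\sigma$ from Proposition \ref{prop:counter}. By \eqref{eq:pointed}, $-\sigma$ is not in the image of $\overline\chi_X$, so (2) fails. If $G$ is compact, Corollary \ref{cor:cpt} gives a nonzero invariant projection $q\in A$ with class zero in $KK^G(\C,A)$. The corner $qAq$ is a unital Kirchberg $G$-algebra that is $KK^G$-equivalent to $A$, and its unital map $\nu$ has class zero. Hence $-\sigma=i^*z$ for some $z\in KK^G(C_\nu,SC(X,x_0)\otimes qAq)$. By \eqref{eq:pointed2}, $z$ is not in the image of $\chi_X$, so (3) fails.
\end{proof}

\subsection{Examples}

A space has \emph{property C} if, for every sequence of open covers $\mathcal W_n$, there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal W_n$ and $\bigcup_n\mathcal V_n$ covers the space. Finite dimensional and countable dimensional compact metrizable spaces have this property \cite[Section 6.3]{En}.

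\begin{proposition}
Let $X$ be a connected compact metrizable space. Suppose that $X$ has property C, or that $X$ is covered by open sets that are contractible in $X$. Then $X$ is $T$-nilpotent.
\end{proposition}

\begin{proof}
Let $f_n:X\to P_n$ be given. We may assume that each $P_n$ is connected. There is a finite open cover $V_1,\dots,V_k$ of $X$ such that $f_n|_{V_n}$ is null-homotopic for each $n$. In the second case this follows from compactness. In the first, let $\mathcal W_n$ be the preimage of a cover of $P_n$ by contractible open sets, put $V_n=\bigcup\mathcal V_n$, and use compactness.

Choose closed sets $F_n\subset V_n$ that cover $X$. By Borsuk's homotopy extension theorem, $f_n$ is freely homotopic to a map $f_n'$ with $f_n'(F_n)=*$. Then $f_1'\wedge\dots\wedge f_k'$ is constant at the base point, so the class in Definition \ref{def:T} vanishes.
\end{proof}

\begin{example}
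The spaces $\T^\infty$ and $\prod_{n\geq1}S^2$ are not $T$-nilpotent. Indeed, for the coordinate projections $f_n$, the map $f_1\wedge\dots\wedge f_k$ pulls the generator back to a nonzero product of $k$ Bott elements.

For $X=\prod_{n\geq1}S^2$ and trivial $G$, the counterexample is explicit. Let $A$ be the stable UCT Kirchberg algebra with $K_0(A)=\bigoplus_{n\geq0}\mathbb Ze_n$ and $K_1(A)=0$. Let $\sigma$ send $e_{n-1}$ to $\beta_n\otimes e_n$, where $\beta_n$ is the Bott element of the $n$-th sphere. By Theorem \ref{thm:A}, $1-\sigma$ is the class of a map from $X$ into the path component of the identity in $\End(A)$. This map is not homotopic to any map into $\Aut(A)$, so \eqref{eq:dad} fails. Infinite products of spheres were used for other counterexamples on continuous fields in \cite{HRW,D4}.
\end{example}

\end{document}
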